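\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Core}{\mathscr{C}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\Lspec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Spec}{Sp}
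\DeclareMathOperator{\sep}{sep}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title{Collapse of Metric Spectral Triples and Reducing Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Farsi and Latr\'emoli\`ere describes the limit, for the spectral propinquity, of a metric spectral triple whose vertical Dirac operator is multiplied by $1/\varepsilon$. We give a short proof, by comparing a spectral triple with its restriction to a reducing subspace. The theorem needs a correction: its original proof uses a graph norm inequality which does not follow from the stated hypotheses, and the printed statement has a counterexample. Under those hypotheses, we prove that convergence holds exactly when the eigenvalues on the complement of the vertical kernel escape to infinity. The missing inequality implies this condition, and it holds for products and principal bundles. In the setting of the original proof, our argument improves the rate of convergence from $\sqrt{\varepsilon}$ to $\varepsilon$, which is optimal.
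\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the fibers of a Riemannian bundle shrink, the spectrum of a geometric operator on the total space typically splits in two. Some eigenvalues approach those of an operator on the base, and the others leave every bounded set. This behavior was studied by Fukaya \cite{Fukaya} for the Laplacian, and by Ammann and B\"ar \cite{AB} and Lott \cite{Lott} for Dirac operators. Connes' spectral triples \cite{Connes} and Rieffel's quantum metric spaces \cite{R98,R04} carry the question over to noncommutative algebras. There, Latr\'emoli\`ere's \emph{spectral propinquity} $\Lspec$ \cite{Lat22,Lat24} provides a distance for which Dirac spectra are continuous.

Farsi and Latr\'emoli\`ere gave a general collapse theorem for this distance \cite[Theorem 3.4]{FL}. They applied it to products, to the noncommutative principal bundles of Schwieger and Wagner \cite{SW}, and to circle bundles. Our purpose is to simplify its proof.

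\medskip

We first recall its setting. For an operator $S$ and a bounded operator $a$ on a Hilbert space, put $\Lip_S(a)\coloneqq\|[S,a]\|$ if $a$ preserves $\dom S$ and the commutator is bounded, and $\Lip_S(a)\coloneqq\infty$ otherwise. We say that $a$ commutes with $S$ when $\Lip_S(a)=0$.

\begin{hypothesis}\label{hyp}
Let $\A$ be a unital C*-algebra acting on a Hilbert space $\HH$, and let $\B\subseteq\A$ be a C*-subalgebra containing the unit. Let $D_h$ and $D_v$ be operators on $\HH$, with $D_v$ self-adjoint, and let $p$ be the orthogonal projection onto $\KK\coloneqq\ker D_v$. For $\varepsilon\in(0,1]$, let
\[
D_\varepsilon\coloneqq D_h+\tfrac1\varepsilon D_v ,
\]
where the sum is formed on $\Core\coloneqq\dom D_h\cap\dom D_v$ and then closed if necessary. Let $D_\B\coloneqq pD_hp$, acting on $\KK$. Write $\Lip_h,\Lip_v,\Lip_\varepsilon,\Lip_\B$ for the seminorms given by these four operators.

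We assume that each $(\A,\HH,D_\varepsilon)$ is a spectral triple and that $(\A,\HH,D_1)$ is metric. We also assume that there are $k,M>0$ and a positive linear map $\E:\A\to\B$, equal to the identity on $\B$, such that for all $\varepsilon\in(0,1)$ and all self-adjoint $a\in\A$:
\begin{enumerate}
\item $\Lip_h(a)\leq\Lip_\varepsilon(a)$;
\item $\Lip_v(a)\leq M\varepsilon\,\Lip_\varepsilon(a)$;
\item $\B$ commutes with $D_v$;
\item $p$ commutes with $\B$ and with $D_h$;
\item $(\B,\KK,D_\B)$ is a metric spectral triple;
\item $\|a-\E(a)\|\leq k\,\Lip_v(a)$ and $\Lip_\B(\E(a))=\Lip_h(\E(a))\leq\Lip_h(a)$.
\end{enumerate}
\end{hypothesis}

These are the hypotheses of \cite[Theorem 3.4]{FL}, where $\Lip_\B(\E(a))$ is written as the norm of $p[D_h,\E(a)]p$. Since $a$ is arbitrary, the relations are read in $[0,\infty]$. We have omitted one assumption, which we do not need: $0$ is taken to be isolated in $\Spec(D_1)$ in the statement in \cite{FL}, and in $\Spec(D_v)$ in its proof. The conclusion in \cite{FL} is that each $(\A,\HH,D_\varepsilon)$ is metric, and that
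\[
\Lambda_\varepsilon\coloneqq\Lspec\big((\A,\HH,D_\varepsilon),(\B,\KK,D_\B)\big)
\]
tends to $0$ with $\varepsilon$.

\emph{As printed, the assertion of convergence is false}, whichever of the two isolation assumptions is made; see Subsection \ref{sec:counter}. When the proof in \cite{FL} applies Lemma 3.3 of that paper, it uses the inequality $\|D_v\xi\|\leq\varepsilon\|D_\varepsilon\xi\|$. This is the analogue of (2) for vectors, and it is not a consequence of the hypotheses. We prove the conclusion of \cite{FL} under this inequality, and indeed in every case in which that conclusion is true. The deciding quantity is
\[
g_\varepsilon\coloneqq\inf\big\{\|D_\varepsilon\xi\| : \xi\in\dom D_\varepsilon\cap\KK^\perp,\ \|\xi\|=1\big\}\in[0,\infty],
\]
the least modulus of an eigenvalue of $D_\varepsilon$ on $\KK^\perp$.

\begin{theorem*}[Theorem \ref{main}, Corollary \ref{cor} and Proposition \ref{converse}]
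Under Hypothesis \ref{hyp}, for all $\varepsilon\in(0,1)$ the spectral triple $(\A,\HH,D_\varepsilon)$ is metric and
\[
\Lambda_\varepsilon\leq\max\Big\{kM\varepsilon,\frac1{1+g_\varepsilon}\Big\}.
\]
As $\varepsilon\to0^+$, we have $\Lambda_\varepsilon\to0$ if and only if $g_\varepsilon\to\infty$. This is the case whenever there is $C>0$ such that, for all small $\varepsilon$,
\begin{equation}\label{vertical}
\|D_v\xi\|\leq C\varepsilon\big(\|\xi\|+\|D_\varepsilon\xi\|\big)\qquad(\xi\in\Core).
\end{equation}
If moreover $0$ is isolated in $\Spec(D_v)$, then \eqref{vertical} gives $\Lambda_\varepsilon=O(\varepsilon)$.
\end{theorem*}

The proof rests on the fact that $(\B,\KK,D_\B)$ sits inside $(\A,\HH,D_\varepsilon)$ with the same Lipschitz seminorm, graph norm and unitary group. A tunnel between the two triples requires three seminorms: one on algebras, one on vectors and one on scalars. The construction in \cite{FL} gives each its own constant, and couples $\xi\in\HH$ to $\eta\in\KK$ through $\|p\xi-\eta\|$. We use $\|\xi-\eta\|$ instead. All three seminorms are then given by one formula with one constant, the three Leibniz inequalities follow from one identity, and the unitary groups are compared in one line. The two preparatory lemmas of \cite{FL}, proved there by contour integration and by Fourier analysis, are not needed.

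This kind of tunnel is not new. Coupling two Lipschitz seminorms through $\|a-b\|$ is an idea of Rieffel \cite{R04}, who also used it to compare a quantum metric space with a subspace, and on the algebras our tunnel is essentially that of \cite{FL}. The coupling $\|\xi-\eta\|$, with the verification of its Leibniz inequalities, appears in \cite{FL25} for families of triples over a fixed algebra. The closest precedent for Lemma \ref{lemma} is the treatment of inductive limits by Farsi, Latr\'emoli\`ere and Packer \cite{FLP}, where the smaller triple also lives on a reducing subspace. What we add is the reduction of collapse to this situation, the explicit bound, and the exact condition for convergence.

\medskip

Section \ref{sec:intro} gives the definitions and the two foundational facts that we quote. In Section \ref{sec:collapse}, Lemma \ref{lemma}, Theorem \ref{main} and the first paragraph of the proof of Corollary \ref{cor} replace the argument of \cite{FL}. The rest of that section removes the isolation assumption and proves the converse. Section \ref{sec:examples} contains examples and the counterexample.

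\section{Introductory Material}\label{sec:intro}

Seminorms take values in $[0,\infty]$, and the domain of a seminorm is the set where it is finite. Inner products are linear in their second variable. For a unital C*-algebra $\A$, we write $\sa\A$ for its self-adjoint part and $\St(\A)$ for its state space. A seminorm $\Lip$ on $\sa\A$ defines
\[
\mk_\Lip(\varphi,\psi)\coloneqq\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}\qquad(\varphi,\psi\in\St(\A)).
\]

\begin{definition}
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a densely defined, lower semicontinuous seminorm $\Lip$ on $\sa\A$ which vanishes exactly on $\R1$, such that $\mk_\Lip$ metrizes the weak* topology and, for $a,a'\in\dom\Lip$,
\begin{equation}\label{leibniz}
\max\{\Lip(\Re(aa')),\Lip(\Im(aa'))\}\leq\Lip(a)\|a'\|+\|a\|\Lip(a').
\end{equation}
\end{definition}

\begin{theorem}[{\cite{R98}, \cite[Proposition 1.3]{OR}}]\label{rieffel}
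Let $\Lip$ be a densely defined seminorm on $\sa\A$ which vanishes exactly on $\R1$, and let $\mu\in\St(\A)$. Then $\mk_\Lip$ metrizes the weak* topology if and only if $\{a\in\sa\A:\Lip(a)\leq1,\ \mu(a)=0\}$ is totally bounded.
\end{theorem}

\begin{definition}
A \emph{metrical C*-correspondence} $(\PP,\TN,\DD,\TT,\EE,\QQ)$ consists of quantum compact metric spaces $(\DD,\TT)$ and $(\EE,\QQ)$, a right Hilbert $\EE$-module $\PP$ on which $\DD$ acts unitally by adjointable operators, and a densely defined norm $\TN\geq\|\cdot\|$ on $\PP$ whose closed unit ball is compact in $\PP$. One requires, for $d\in\dom\TT$ and $\omega,\omega'\in\dom\TN$, that
\begin{gather}
\TN(d\omega)\leq(\|d\|+\TT(d))\,\TN(\omega),\label{modular}\\
\max\{\QQ(\Re\inner\omega{\omega'}),\QQ(\Im\inner\omega{\omega'})\}\leq2\,\TN(\omega)\TN(\omega').\label{innerL}
\end{gather}
\end{definition}

In a \emph{spectral triple} $(\A,\HH,D)$, the unital C*-algebra $\A$ acts unitally on $\HH$, the operator $D$ is self-adjoint with compact resolvent, and $\Lip_D$ is densely defined on $\A$. From now on we restrict $\Lip_D$ to $\sa\A$. The triple is \emph{metric} when $(\A,\Lip_D)$ is a quantum compact metric space. Its graph norm is $\DN_D(\xi)\coloneqq\|\xi\|+\|D\xi\|$, with domain $\dom D$.

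\begin{theorem}[{\cite[Proposition 1.10, Theorem 2.7]{Lat22}}]\label{mcc}
A spectral triple $(\A,\HH,D)$ is metric if and only if $\mk_{\Lip_D}$ metrizes the weak* topology. In that case, $(\HH,\DN_D,\A,\Lip_D,\C,0)$ is a metrical C*-correspondence.
\end{theorem}

We now spell out the definition of the spectral propinquity used in \cite[Section 2]{FL}. Call a linear surjection $\pi:(X,N)\to(X',N')$ between seminormed spaces a \emph{quotient map} if $N'(x')=\inf\{N(x):\pi(x)=x'\}$ for all $x'\in X'$. For a *-morphism, this condition refers to the self-adjoint parts.

\begin{definition}
A \emph{tunnel} $\tau$ between metric spectral triples $(\A_j,\HH_j,S_j)$, $j\in\{1,2\}$, is a metrical C*-correspondence $(\PP,\TN,\DD,\TT,\EE,\QQ)$ with quotient maps
\[
\Pi_j:(\PP,\TN)\to(\HH_j,\DN_{S_j}),\quad
\pi_j:(\DD,\TT)\to(\A_j,\Lip_{S_j}),\quad
\theta_j:(\EE,\QQ)\to(\C,0),
\]
such that $\pi_j$ and $\theta_j$ are unital *-morphisms and
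\[
\Pi_j(d\omega e)=\pi_j(d)\Pi_j(\omega)\theta_j(e),\qquad
\inner{\Pi_j\omega}{\Pi_j\omega'}=\theta_j(\inner\omega{\omega'}).
\]
Its \emph{extent} $\chi(\tau)$ is the largest of four Hausdorff distances: those from $\St(\DD)$ to $\St(\A_j)\circ\pi_j$ for $\mk_\TT$, and those from $\St(\EE)$ to $\{\theta_j\}$ for $\mk_\QQ$.

For $s>0$, its \emph{separation} $\sep_s(\tau)$ is the Hausdorff distance between the closed unit balls of $\DN_{S_1}$ and $\DN_{S_2}$, when the distance from $\xi_1\in\HH_1$ to $\xi_2\in\HH_2$ is measured by
\[
\sup\Big\{\big|\inner{\xi_1}{e^{itS_1}\Pi_1\omega}-\inner{\xi_2}{e^{itS_2}\Pi_2\omega}\big| : 0\leq t\leq\tfrac1s,\ \TN(\omega)\leq1\Big\}.
\]
\end{definition}

\begin{definition}[\cite{Lat22,Lat24}]
The \emph{spectral propinquity} $\Lspec$ between two metric spectral triples is the smaller of $\frac{\sqrt2}2$ and the infimum of all $s>0$ for which some tunnel $\tau$ between them has $\chi(\tau)<s$ and $\sep_s(\tau)<s$.
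\end{definition}

\section{The collapse theorem}\label{sec:collapse}

We begin with a lemma about a single spectral triple and its restriction to a reducing subspace. It involves neither a parameter nor a decomposition of the Dirac operator.

\begin{lemma}\label{lemma}
Let $(\A,\HH,D)$ be a metric spectral triple, and write $\Lip\coloneqq\Lip_D$ and $\DN\coloneqq\DN_D$. Let $\B\subseteq\A$ be a C*-subalgebra containing the unit, and let $p$ be an orthogonal projection commuting with $\B$ and $D$. Let $S$ be the restriction of $D$ to $\KK\coloneqq p\HH$. Assume that $(\B,\KK,S)$ is a metric spectral triple, with $\Lip_S=\Lip$ on $\sa\B$. Suppose that $r>0$ satisfies:
\begin{itemize}
\item[(a)] for each $a\in\dom\Lip$, there is $b\in\sa\B$ with $\Lip(b)\leq\Lip(a)$ and $\|a-b\|\leq r\,\Lip(a)$;
\item[(b)] $\|\xi-p\xi\|\leq r\,\DN(\xi)$ for each $\xi\in\dom D$.
\end{itemize}
Then $\Lspec((\A,\HH,D),(\B,\KK,S))\leq r$.
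\end{lemma}

\begin{proof}
For any seminorm $N$ on a normed space, set
\[
\widehat N(x,y)\coloneqq\max\Big\{N(x),\,N(y),\,\tfrac1r\|x-y\|\Big\}.
\]
We show that
\[
\big(\HH\oplus\KK,\ \widehat\DN,\ \A\oplus\B,\ \widehat\Lip,\ \C\oplus\C,\ \widehat0\,\big),
\]
with the coordinate projections, is a tunnel whose extent and separations are all at most $r$. All operations, including the inner product, are coordinatewise. Thus the norm of a pair is the larger of the norms of its entries, and the projections satisfy the required algebraic identities. Whatever we prove for $(\A\oplus\B,\widehat\Lip)$ also applies to $(\C\oplus\C,\widehat0)$, which is the case $\A=\B=\C$.

\smallskip\noindent\emph{Quotient maps.} We have $\widehat N(x,y)\geq\max\{N(x),N(y)\}$ and $\widehat N(y,y)=N(y)$. Given $x\in\dom N$, we also have $\widehat N(x,y)=N(x)$ for a suitable $y$. For $N=\Lip$, this is (a). For $N=\DN$, take $y=px$ and use (b), noting that $\DN(px)\leq\DN(x)$ because $p$ commutes with $D$. So all the projections are quotient maps.

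\smallskip\noindent\emph{Compactness.} The seminorms $\widehat\Lip$ and $\widehat\DN$ are densely defined and lower semicontinuous, $\widehat\Lip$ vanishes exactly on $\R1$, and $\widehat\DN\geq\|\cdot\|$. The unit ball of $\widehat\DN$ is closed in the square of the unit ball of $\DN$, so it is compact. Fix $\mu\in\St(\A)$. By Theorem \ref{rieffel}, the set $X\coloneqq\{a:\Lip(a)\leq1,\ \mu(a)=0\}$ is totally bounded. If $\widehat\Lip(a,b)\leq1$ and $\mu(a)=0$, then $|\mu(b)|\leq r$, so $(a,b)$ lies in the totally bounded set $X\times(X+[-r,r]1)$. By Theorem \ref{rieffel} again, $\mk_{\widehat\Lip}$ metrizes the weak* topology.

\smallskip\noindent\emph{Leibniz inequalities.} Let $x\cdot x'$ denote the product of $\A$, its action on $\HH$, or the inner product of $\HH$. In each case,
\[
x\cdot x'-y\cdot y'=(x-y)\cdot x'+y\cdot(x'-y').
\]
So for $u=(x,y)$ and $u'=(x',y')$, with $N,N'\in\{\Lip,\DN\}$ as appropriate,
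\[
\tfrac1r\|x\cdot x'-y\cdot y'\|\leq\widehat N(u)\|u'\|+\|u\|\widehat{N'}(u').
\]
Since $\|\cdot\|\leq\widehat\DN$, and since $\Re$ and $\Im$ are contractions, this gives the bounds \eqref{leibniz}, \eqref{modular} and \eqref{innerL} for the third term of each maximum. The first two terms obey these bounds by Theorem \ref{mcc}. We therefore have a tunnel.

\smallskip\noindent\emph{Extent.} Extend a given state $\varphi$ of $\A\oplus\B$ to a state of $\A\oplus\A$, and set $\psi(a)\coloneqq\varphi(a,a)$. Then $\psi$ is a state of $\A$, and it restricts to a state of $\B$. If $\widehat\Lip(a,b)\leq1$, then $(a,b)$ is within $r$ of both $(a,a)$ and $(b,b)$. Hence $\varphi(a,b)$ is within $r$ of both $\psi(a)$ and $\psi(b)$, and the extent is at most $r$.

\smallskip\noindent\emph{Separation.} The space $\KK$ has an orthonormal basis of eigenvectors of $S$, and $D$ extends $S$. So $e^{itD}\eta=e^{itS}\eta\in\KK$ for all $\eta\in\KK$ and $t\in\R$. If $\DN(\xi)\leq1$ and $\widehat\DN(\zeta,\eta)\leq1$, it follows that
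\[
\big|\inner\xi{e^{itD}\zeta}-\inner{p\xi}{e^{itS}\eta}\big|=\big|\inner\xi{e^{itD}(\zeta-\eta)}\big|\leq r .
\]
As $p$ maps the unit ball of $\DN$ onto that of $\DN_S$, the separation $\sep_s$ is at most $r$ for every $s>0$.
\end{proof}

The collapse theorem follows by applying this lemma to each $D_\varepsilon$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. For all $\varepsilon\in(0,1)$, the spectral triple $(\A,\HH,D_\varepsilon)$ is metric, and
\[
\Lspec\big((\A,\HH,D_\varepsilon),(\B,\ker D_v,D_\B)\big)\leq\max\Big\{kM\varepsilon,\frac1{1+g_\varepsilon}\Big\}.
\]
In particular, $\Lambda_\varepsilon\to0$ if $g_\varepsilon\to\infty$.
\end{theorem}

\begin{proof}
If $\Lip_h(a)$ and $\Lip_v(a)$ are finite, then $a$ preserves the core $\Core$ of $D_\varepsilon$, and a bound for $[D_\varepsilon,a]$ on this core passes to the closure. Thus
\begin{equation}\label{triangle}
\Lip_\varepsilon\leq\Lip_h+\tfrac1\varepsilon\Lip_v\qquad(0<\varepsilon\leq1).
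\end{equation}
Fix $\varepsilon\in(0,1)$. By \eqref{triangle}, (1) and (2), we have $\Lip_1\leq\Lip_h+\Lip_v\leq(1+M)\Lip_\varepsilon$. Since $(\A,\HH,D_1)$ is metric, so is $(\A,\HH,D_\varepsilon)$, by Theorems \ref{rieffel} and \ref{mcc}.

By (4), the projection $p$ commutes with $\B$ and $D_\varepsilon$. The restriction of $D_\varepsilon$ to $\KK$ is a symmetric extension of $D_\B$, which is self-adjoint by (5), so the two are equal. On $\sa\B$, we have $\Lip_\varepsilon=\Lip_h$ by (1), (3) and \eqref{triangle}, and $\Lip_h=\Lip_\B$ by (6).

For $a\in\dom\Lip_\varepsilon$, the element $\E(a)$ is self-adjoint, and (6), (1) and (2) give
\[
\Lip_\varepsilon(\E(a))=\Lip_h(\E(a))\leq\Lip_\varepsilon(a),\qquad\|a-\E(a)\|\leq kM\varepsilon\,\Lip_\varepsilon(a).
\]
For $\xi\in\dom D_\varepsilon$, the definition of $g_\varepsilon$ gives
\[
\|\xi-p\xi\|\leq\frac{\DN_{D_\varepsilon}(\xi-p\xi)}{1+g_\varepsilon}\leq\frac{\DN_{D_\varepsilon}(\xi)}{1+g_\varepsilon}.
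\]
So Lemma \ref{lemma} applies with $r=\max\{kM\varepsilon,(1+g_\varepsilon)^{-1}\}$.
\end{proof}

The next statement contains \cite[Theorem 3.4]{FL}, once the inequality used in its proof is added to its hypotheses.

\begin{corollary}\label{cor}
Assume Hypothesis \ref{hyp}, and that \eqref{vertical} holds for all small $\varepsilon$. Then $\Lambda_\varepsilon\to0$. If moreover $\Spec(D_v)\cap(-\delta,\delta)\subseteq\{0\}$ for some $\delta>0$, then $\Lambda_\varepsilon\leq\max\{kM,C/\delta\}\,\varepsilon$ for these $\varepsilon$.
\end{corollary}

\begin{proof}
Since $p$ commutes with $D_\varepsilon$ and preserves the core $\Core$, we may compute $g_\varepsilon$ using only unit vectors $\xi\in\Core\cap\KK^\perp$. If $\delta$ is as stated, such a vector satisfies $\delta\leq\|D_v\xi\|\leq C\varepsilon(1+\|D_\varepsilon\xi\|)$. So $(1+g_\varepsilon)^{-1}\leq C\varepsilon/\delta$, and Theorem \ref{main} gives the bound.

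In general, suppose that $g_\varepsilon\not\to\infty$. Then there are $\varepsilon_n\to0$ and unit vectors $\xi_n\in\Core\cap\KK^\perp$ such that $D_{\varepsilon_n}\xi_n$ is bounded. By \eqref{vertical}, the sequence $\varepsilon_n^{-1}D_v\xi_n$ is bounded too. Hence $D_v\xi_n\to0$ and $D_1\xi_n$ is bounded. As $D_1$ has compact resolvent, a subsequence of $(\xi_n)$ converges to a unit vector of $\KK^\perp$. As $D_v$ is closed, this vector also lies in $\KK$, a contradiction.
\end{proof}

Finally, we show that the condition in Theorem \ref{main} cannot be weakened. This can also be deduced from the continuity of eigenvalues with multiplicity \cite[Section 2]{Lat26}, whose proof uses a form of \eqref{gram} below. We give a direct argument, modeled on the classical proof that a compact metric space is not isometric to a proper subset of itself.

\begin{proposition}\label{converse}
Assume Hypothesis \ref{hyp}. If $\Lambda_\varepsilon\to0$, then $g_\varepsilon\to\infty$.
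\end{proposition}

\begin{proof}
Fix $R>0$ and put $c\coloneqq(1+R)^{-1}$. The closed unit ball $Y$ of $\DN_{D_\B}$ is compact. So among its subsets with all mutual distances greater than $c/2$, there is a finite one, $F$, of largest cardinality. Choose $\sigma\in(0,3c^2/4]$ so that all squared mutual distances in $F$ are at least $c^2/4+\sigma$. As $\sigma$ does not depend on $\varepsilon$, it suffices to show that $g_\varepsilon<R$ implies $\Lambda_\varepsilon\geq\sigma/8$.

If $g_\varepsilon<R$, there is $\xi_0\in\KK^\perp$ with $\|\xi_0\|=c$ and $\DN_{D_\varepsilon}(\xi_0)\leq1$. Then $F\cup\{\xi_0\}$ lies in the unit ball of $\DN_{D_\varepsilon}$, and its squared mutual distances are still at least $c^2/4+\sigma$. Let $\tau$ be any tunnel from $(\A,\HH,D_\varepsilon)$ to $(\B,\KK,D_\B)$. Since $\mk_\QQ(\theta_1,\theta_2)\leq\chi(\tau)$, inequality \eqref{innerL} gives
\begin{equation}\label{gram}
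\big|\|\Pi_1\omega\|^2-\|\Pi_2\omega\|^2\big|\leq2\chi(\tau)\,\TN(\omega)^2\qquad(\omega\in\dom\TN).
\end{equation}
The balls of $\TN$ are compact and $\Pi_1$ is a continuous quotient map, so each point of $F\cup\{\xi_0\}$ lifts to the unit ball of $\TN$. The map $\Pi_2$ sends these $|F|+1$ lifts into $Y$. By \eqref{gram}, applied to differences of lifts, their images have squared mutual distances at least $c^2/4+\sigma-8\chi(\tau)$. The maximality of $F$ forces $\chi(\tau)\geq\sigma/8$, and so $\Lambda_\varepsilon\geq\sigma/8$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Collapsing to a point}

The first example of \cite{FL} shows that the linear rate is optimal. Let $(\A,\HH,D)$ be a metric spectral triple with $\A\neq\C$ and $\ker D\neq\{0\}$. Let $d$ be the diameter of $(\St(\A),\mk_{\Lip_D})$, and let $\delta$ be the least modulus of a nonzero eigenvalue of $D$. Take $D_h=0$, $D_v=D$ and $\B=\C1$, and let $\E$ be any state. Hypothesis \ref{hyp} and \eqref{vertical} hold with $k=d$ and $M=C=1$, and
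\[
\min\Big\{\frac{\sqrt2}2,\frac{d\varepsilon}2\Big\}\leq\Lspec\big((\A,\HH,\tfrac1\varepsilon D),(\C,\ker D,0)\big)\leq\max\Big\{d,\frac1\delta\Big\}\,\varepsilon .
\]
The upper bound is Corollary \ref{cor}. For the lower bound, let $\tau$ be any tunnel. The space $(\St(\A),\mk_{\Lip_\varepsilon})$ has diameter $d\varepsilon$, and the quotient map $\pi_1$ embeds it isometrically in $\St(\DD)$. Every point of $\St(\DD)$ is within $\chi(\tau)$ of the state $\pi_2$, so $d\varepsilon\leq2\chi(\tau)$.

\subsection{Collapsing products and principal bundles}

Suppose that $\Re\inner{D_h\xi}{D_v\xi}=0$ on a subspace of $\Core$ which is a core for each $D_\varepsilon$. On that subspace,
\[
\|D_\varepsilon\xi\|^2=\|D_h\xi\|^2+\varepsilon^{-2}\|D_v\xi\|^2 .
\]
Since $D_v$ is closed, \eqref{vertical} follows with $C=1$.

This covers the remaining applications in \cite{FL}. For a product, $D_h=D\otimes1$ and $D_v=\gamma\otimes S$, where the grading $\gamma$ anticommutes with $D$. The condition then holds on the algebraic tensor product of $\dom D$ and $\dom S$. For the principal bundles of \cite[Sections 5 and 6]{FL}, both operators decompose along the isotypic components of the group action. On each component, $D_v$ is bounded and anticommutes with the self-adjoint operator $D_h$. The condition then holds on the algebraic sum of the domains of $D_h$ in these components. So in all these examples, convergence requires nothing beyond Hypothesis \ref{hyp}, whose verification we do not revisit.

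\subsection{A family which does not collapse to its base}\label{sec:counter}

Let $\A=\B=\C$ act by scalars on $\ell^2(\N)$, with orthonormal basis $e_0,e_1,\dots$, and let $\E$ be the identity. Define self-adjoint diagonal operators by
\[
D_he_n=-n^2e_n,\qquad D_ve_n=ne_n,\qquad\text{so that}\qquad D_\varepsilon e_n=n\big(\tfrac1\varepsilon-n\big)e_n .
\]
Each $D_\varepsilon$ is self-adjoint on $\dom D_h$ and has compact resolvent. We have $\KK=\C e_0$ and $D_\B=0$, and all commutators with $\A$ vanish. So Hypothesis \ref{hyp} holds, and $0$ is isolated in both $\Spec(D_1)$ and $\Spec(D_v)$. Every assumption of \cite[Theorem 3.4]{FL} is therefore met.

However, $D_{1/n}e_n=0$, so $g_{1/n}=0$ for all $n\geq2$. By Proposition \ref{converse}, $\Lambda_\varepsilon$ does not tend to $0$. The failure is also visible in the spectra: $1$ is an eigenvalue of $D_\varepsilon$ whenever $\frac1\varepsilon=n+\frac1n$, whereas $\Spec(D_\B)=\{0\}$.

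\end{document}
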